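# The Kempf–Ness Theorem for Arbitrary Momentum Maps of a Symplectomorphism Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the product of a flag manifold and a compact complex manifold immersed in a torus. This covers all compact Riemann surfaces and all compact homogeneous Kähler manifolds. We prove that, for *every* Kähler Hamiltonian action of the symplectomorphism group of $M$, the zeros of the momentum map in a complex orbit modeled on the Kähler metrics of $M$ are the global minima of the Kempf–Ness function. No smooth geodesics are assumed, and nothing is assumed about the order, locality or growth of the momentum map. For function-valued momentum maps we deduce the moment–weight inequality and, in the elliptic case, uniqueness of zeros modulo automorphisms. We also show that the theorem does not follow from the axioms of Cartan geometry. For the symplectomorphisms commuting with an involution, one complex orbit can contain any finite number of non-degenerate zeros.

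## 1 Introduction

When a compact group acts on a Kähler manifold, the zeros of the momentum map in a complexified orbit are the minima of a single function, and they form at most one orbit of the compact group. This is the theorem of Kempf and Ness [KN]. Its strength is that it holds for all actions at once. The only global input is that any two points of the symmetric space $G^c/G$ are joined by a geodesic.

For the symplectomorphism group, the symmetric space is replaced by the space of Kähler metrics [Ma, Se, Do2], and the basic momentum map is the scalar curvature [Fu, Do1]. Diez, Futaki and Ratiu [DFR] made this picture rigorous by using a Cartan bundle in place of the missing complexification. They construct the Kempf–Ness function of a general action, prove that it is convex along smooth geodesics, and show that two zeros joined by a smooth geodesic are equivalent.

However, smooth geodesics need not exist [LV, DL], and Chen's weak geodesics [Ch] leave the space on which a general Kempf–Ness function is defined. The global theorem has therefore been proved one equation at a time, starting from an explicit formula for the function. This was done for the scalar curvature in [BB, CLP] and for the Kähler–Yang–Mills equations in [PY]. These proofs leave open whether the momentum map structure alone forces the conclusion.

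In this paper we show that it does on a large class of manifolds, and that the reason is not formal. Let $M=N\times F$, where $F$ is a flag manifold and the cotangent bundle of $N$ is generated by holomorphic forms. Theorem 4.1 shows that every Kempf–Ness function on the space of Kähler metrics of $M$ is globally convex, so that its critical points are its minima. Theorem 4.3 gives uniqueness modulo automorphisms when the linearized equation is elliptic. In the opposite direction, Theorem 5.1 shows that both conclusions fail, already on an elliptic curve, for the same Cartan bundle restricted to the maps commuting with an involution.

The proof of the positive result has three ingredients.

1. The non-equivariance cocycle of the action bounds the derivative of every Kempf–Ness function from below in the direction $|\alpha|^2$, for each holomorphic $1$-form $\alpha$ (Proposition 2.4).
2. The rotations of $F$ turn a path of Kähler metrics into a map from $[0,1]\times U$, where $U$ is a compact group. Convexity can then be tested on harmonic maps instead of geodesics.
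3. The resulting perturbation of the geodesic equation is elliptic, and it has smooth solutions with arbitrary end points (Theorem 3.1).

The Kempf–Ness function is thus only ever evaluated on smooth Kähler metrics. The table summarizes the results.

| Statement | General Cartan model [DFR] | Full group, $M=N\times F$ | Centralizer of an involution |
|---|---|---|---|
| Zeros are minima | along smooth geodesics | true (Theorem 4.1) | false (Theorem 5.1) |
| Elliptic zeros are unique modulo automorphisms | if joined by a smooth geodesic | true (Theorem 4.3) | false (Theorem 5.1) |

We do not settle the question for the full symplectomorphism group of an arbitrary compact Kähler manifold. Nor do we prove that stability implies the existence of a zero.

## 2 Kähler models

### 2.1 The Cartan bundle

Let $(M,j,\omega)$ be a compact connected Kähler manifold of complex dimension $n$. Put
$$\mathcal H=\{\varphi\in C^\infty(M):\omega_\varphi=\omega+i\partial\bar\partial\varphi>0\},\qquad \mathcal K=\mathcal H/\mathbb R .$$
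For a $(1,0)$-form $\beta$ write $|\beta|^2_\varphi=\operatorname{tr}_{\omega_\varphi}(i\beta\wedge\bar\beta)$. Hamiltonian vector fields are defined by $X_u\lrcorner\,\omega_\varphi=-du$. In the metric $\omega_\varphi(\cdot,j\cdot)$ we have $\langle X_u,X_v\rangle=2\operatorname{Re}\langle\partial u,\partial v\rangle_\varphi$.

Let $\mathcal P$ be the identity component of $\{\iota\in\operatorname{Diff}(M):\iota_*\omega\in\mathcal K\}$, and let $G$ be the group of symplectomorphisms in $\mathcal P$. Then $\mathcal P\to\mathcal K$ is a principal $G$-bundle. Up to the inversion $\iota\mapsto\iota^{-1}$, it is Donaldson's bundle, which carries the flat Cartan connection of [DFR, §3].

Suppose $\iota_*\omega=\omega_\varphi$. A tangent vector at $\iota$ has the form $V\circ\iota$ with $V=Y+jX_v$, where $Y$ preserves $\omega_\varphi$. It projects to the variation $\delta\varphi=2v$. By Hodge theory the tangent space is invariant under $V\mapsto jV$, and this is the complex structure of $\mathcal P$.

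A symplectic vector field $\xi$ on $(M,\omega)$ generates the vector field $\xi^{\mathcal P}=d\iota\circ\xi$ on $\mathcal P$, and $[\xi^{\mathcal P},\eta^{\mathcal P}]=-[\xi,\eta]^{\mathcal P}$. At a given $\iota$ we write $\xi_u=\iota^*X_u$. This is the Hamiltonian vector field of $u\circ\iota$ for $\omega$.

**Definition 2.1.** A *Kähler model* is a pair $(\Omega,\mu)$ with the following properties.

1. $\Omega$ is a closed $G$-invariant $(1,1)$-form on $\mathcal P$ with $\Omega(V,jV)\ge0$.
2. $\mu$ is a smooth $G$-equivariant momentum map for the Hamiltonian vector fields. That is, $\mu^\xi(\iota)$ is smooth in $(\xi,\iota)$ and linear in $\xi$, and
$$d\mu^\xi=\Omega(\xi^{\mathcal P},\cdot),\qquad \mu^\xi(\iota\circ g)=\mu^{g_*\xi}(\iota)\quad(g\in G).$$

**Example 2.2.** Let $G$ act on a Kähler manifold, possibly of infinite dimension, with a momentum map that is $\mathfrak a$-equivariant in the sense of [DFR, §2.2]. A complex orbit is an equivariant holomorphic map from $\mathcal P$ to this manifold. Pulling back along it gives a Kähler model, after adjusting signs.

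The scalar curvature arises in this way, and so do the momentum maps on mapping spaces of [Do3]. Applying the latter construction to the diagonal action on $M\times\dots\times M$ gives integro-differential momentum maps. Sums of Kähler models are Kähler models. Note that $\Omega$ must be semipositive on the whole orbit.

### 2.2 The Kempf–Ness function

Define the positive semidefinite symmetric form
$$Q_\varphi(u,v)=\tfrac14\,\Omega(\xi_u^{\mathcal P},j\xi_v^{\mathcal P}).$$
The next lemma restates the construction of [DFR, §2.4] in terms of potentials.

**Lemma 2.3.** *There is a smooth function $\Psi$ on $\mathcal K$, unique up to a constant, with $d\Psi_\varphi(v)=\frac12\mu^{\xi_v}(\iota)$. Along every smooth path in $\mathcal H$,*
$$\frac{d^2}{dt^2}\Psi(\varphi_t)=Q_\varphi(\dot\varphi,\dot\varphi)+d\Psi_\varphi\big(\ddot\varphi-|\partial\dot\varphi|^2_\varphi\big).\tag{2.1}$$

*Proof.* By equivariance, $a_\varphi(v)=\frac12\mu^{\xi_v}(\iota)$ does not depend on the choice of $\iota$ over $\varphi$. Lift the path $\varphi+tu$ to $\mathcal P$ with velocity $\frac12jX_u$. The derivative of $v\circ\iota_t$ is $-\operatorname{Re}\langle\partial u,\partial v\rangle_\varphi\circ\iota_t$. Hence
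$$\frac{d}{dt}\Big|_{0}a_{\varphi+tu}(v)=Q_\varphi(u,v)-a_\varphi\big(\operatorname{Re}\langle\partial u,\partial v\rangle_\varphi\big).$$
This is symmetric in $u$ and $v$. So $a$ is a closed $1$-form on the convex set $\mathcal H$, and its primitive satisfies (2.1). It vanishes on constants, so the primitive descends to $\mathcal K$. ∎

We call $\Psi$ the *Kempf–Ness function*. Its critical points correspond to the $G$-orbits of zeros of $\mu$, and we call them *zeros* as well.

### 2.3 The non-equivariance cocycle

The bracket of two symplectic vector fields $\xi,\eta$ is Hamiltonian, so we may set
$$\Sigma(\xi,\eta)=\Omega(\xi^{\mathcal P},\eta^{\mathcal P})-\mu^{[\xi,\eta]}.$$
Since $\Omega$ is closed and invariant,
$$d\big(\Omega(\xi^{\mathcal P},\eta^{\mathcal P})\big)=\Omega([\eta^{\mathcal P},\xi^{\mathcal P}],\cdot)=d\mu^{[\xi,\eta]}.$$
Thus $\Sigma(\xi,\eta)$ is constant on $\mathcal P$. Differentiating the equivariance of $\mu$ shows that it vanishes when one argument is Hamiltonian. Through the flux $\xi\mapsto[\xi\lrcorner\,\omega]$, it therefore defines an alternating form on $H^1(M,\mathbb R)$. For a holomorphic $1$-form $\alpha$, let $\Sigma(\alpha)$ be the value of this form on $([\operatorname{Re}\alpha],[\operatorname{Im}\alpha])$.

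**Proposition 2.4.** *For every Kähler model, every holomorphic $1$-form $\alpha$ and every $\varphi\in\mathcal H$,*
$$d\Psi_\varphi\big(|\alpha|^2_\varphi\big)\ge-\Sigma(\alpha).$$

The right-hand side does not depend on $\varphi$, although $|\alpha|^2_\varphi$ may blow up as $\omega_\varphi$ degenerates.

*Proof.* Define $Y$ by $Y\lrcorner\,\omega_\varphi=-\operatorname{Re}\alpha$. Then $jY\lrcorner\,\omega_\varphi=-\operatorname{Im}\alpha$. Since $\alpha$ is closed, both $Y$ and $jY$ are symplectic. Their bracket is $X_w$ with $w=\omega_\varphi(Y,jY)=\frac12|\alpha|^2_\varphi$.

Put $\xi=\iota^*Y$ and $\eta=\iota^*(jY)$. Then $\Sigma(\xi,\eta)=\Sigma(\alpha)$, because $\iota$ acts trivially on cohomology. At the point $\iota$ we have $\eta^{\mathcal P}=j\xi^{\mathcal P}$. Hence
$$d\Psi_\varphi(|\alpha|^2_\varphi)=\mu^{[\xi,\eta]}(\iota)=\Omega(\xi^{\mathcal P},j\xi^{\mathcal P})-\Sigma(\alpha)\ge-\Sigma(\alpha).\qquad∎$$

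## 3 Geodesics

We use the following facts about weak geodesics [BT, Ch, Da].

* Any $\varphi_0,\varphi_1\in\mathcal H$ are joined by a unique *weak geodesic*. It is the continuous $\omega$-plurisubharmonic solution of $(\omega+i\partial\bar\partial\varphi)^{n+1}=0$ on $\{0\le\operatorname{Re}\zeta\le1\}\times M$ that has these boundary values and depends on $\zeta$ only through $t=\operatorname{Re}\zeta$. In the uniform norm it depends continuously on its end points.
* The Mabuchi distance is $d(\varphi_0,\varphi_1)=\|\dot\varphi_0\|_{L^2(\omega_{\varphi_0}^n)}$, where $\dot\varphi_0$ is the initial velocity of the weak geodesic.
* The completion $\overline{\mathcal H}$ is a CAT(0) space containing the continuous $\omega$-plurisubharmonic functions. On these, $d$ is bounded by a multiple of the uniform distance. Weak geodesics are geodesics of $\overline{\mathcal H}$.

In Sections 3 and 4 we make the following assumption.

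> $M=N\times F$, where $F$ is a flag manifold of a compact connected semisimple group $U$, and $T^*N$ is generated by holomorphic $1$-forms $\alpha_1,\dots,\alpha_r$. Either factor may be a point.

The condition on $N$ says that its Albanese map is an immersion. Since $H^1(F)=0$, every Kähler class on $M$ contains a $U$-invariant product metric. We use such a metric $\omega$ as the reference for potentials.

### 3.1 An elliptic perturbation

Let $Z_1,\dots,Z_m$ be the vector fields given by a basis of $\mathfrak u$ that is orthonormal for minus the Killing form. For a path $\varphi$ in $\mathcal H$ put
$$\mathcal F_\varepsilon(\varphi)=\ddot\varphi-|\partial\dot\varphi|^2_\varphi+\varepsilon\sum_a\Big(Z_a^2\varphi-|\partial Z_a\varphi|^2_\varphi\Big)-\varepsilon\sum_b|\alpha_b|^2_\varphi .\tag{3.1}$$
Without the last sum, this is the tension field of the map $(t,\kappa)\mapsto\varphi_t\circ\kappa$ from $[0,1]\times U$ to $\mathcal H$. On a flat torus the last sum is a multiple of $\operatorname{tr}_{\omega_\varphi}\omega$. A perturbation of that form was used by Hu [Hu] to study convex potentials.

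**Theorem 3.1.** *For all $\varphi_0,\varphi_1\in\mathcal H$ and $0<\varepsilon\le1$, there is a smooth path $\varphi^\varepsilon:[0,1]\to\mathcal H$ from $\varphi_0$ to $\varphi_1$ with $\mathcal F_\varepsilon(\varphi^\varepsilon)=0$. It satisfies*
$$C^{-1}\varepsilon\,\omega\le\omega_{\varphi^\varepsilon}\le C\omega,\qquad|\ddot\varphi^\varepsilon|+|\partial\dot\varphi^\varepsilon|_\omega\le C,$$
*where $C$ is independent of $\varepsilon$ and locally uniform in the end points. As $\varepsilon\to0$, the functions $\varphi^\varepsilon$ and $\dot\varphi^\varepsilon$ converge uniformly to the weak geodesic and its velocity.*

Ellipticity along $F$ comes from the complexified momentum map of $U$, which we discuss first.

### 3.2 The complexified momentum map

Let $\theta:F\to\mathfrak u^*\cong\mathfrak u$ be the equivariant momentum map, so that $Z\lrcorner\,\omega=-d\theta^Z$. For $\varphi\in\mathcal H$ define $H:M\to\mathfrak u_{\mathbb C}$ by its components
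$$H^Z=\theta^Z-iZ^{1,0}\varphi .$$
Write $g=(g_{k\bar l})$ for the Hermitian form of $\omega_\varphi$. Since $Z^{1,0}$ is holomorphic, every $Z\in\mathfrak u$ and every $(1,0)$-vector $V$ satisfy
$$\bar V H^Z=-i\,g(Z^{1,0},\bar V),\qquad Z\varphi=i\big(H^Z-\overline{H^Z}\big).\tag{3.2}$$

**Lemma 3.2.** *There is a constant $C$, depending on $\varphi$ only through a bound for $|d\varphi|_\omega$, such that every real tangent vector $W$ satisfies*
$$|W|_\omega^2\le C\Big(|dH(W)|^2+\sum_b|\alpha_b(W)|^2\Big).$$

*Proof.* The forms $\alpha_b$ control the $N$-component of $W$, so it remains to bound the $F$-component.

Let $\mathfrak p_x\subset\mathfrak u_{\mathbb C}$ be the isotropy algebra of $x$. It is parabolic, and its orthogonal complement is its nilradical $\mathfrak n_x$. By the definition of $H$,
$$H(x)\in\theta(x)+\mathfrak n_x .$$
Choose a curve $x_s$ with velocity $W$ whose $F$-component is an orbit of $\exp(sZ)$, with $Z\in\mathfrak u$. Then $\operatorname{Ad}_{\exp(-sZ)}H(x_s)\in\theta(x)+\mathfrak n_x$ for all $s$. Differentiating gives
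$$dH(W)\equiv[Z,H(x)]\pmod{\mathfrak p_x}.$$

The operator $\operatorname{ad}\theta(x)$ is semisimple, and its kernel lies in $\mathfrak p_x$ because $\theta$ is an immersion. It is therefore invertible on $\mathfrak u_{\mathbb C}/\mathfrak p_x\cong T_xF$. The nilradical acts trivially on the composition factors of this $\mathfrak p_x$-module, so $\operatorname{ad}H(x)$ has the same determinant on it. As $H$ is bounded, so is the inverse of $\operatorname{ad}H(x)$. This bounds the class of $Z$, which is the $F$-component of $W$. ∎

### 3.3 A priori estimates

*Proof of Theorem 3.1.* Let $(D_\nu,\gamma_\nu)$ run through the pairs
$$(\partial_t,0),\qquad(\sqrt\varepsilon Z_a,0),\qquad(0,\sqrt\varepsilon\alpha_b),$$
and put $\beta_\nu=\partial D_\nu\varphi+\gamma_\nu$. Then $\mathcal F_\varepsilon(\varphi)=\sum_\nu(D_\nu^2\varphi-|\beta_\nu|^2_\varphi)$.

We have $-|\beta|^2_\varphi=\min_v\big(g(v,\bar v)-2\operatorname{Re}\beta(v)\big)$, where $v$ ranges over $(1,0)$-vectors. The minimum is attained when $g_{k\bar l}\bar v^l=\beta_k$. Therefore
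$$\mathcal F_\varepsilon(\varphi)=\min_{v=(v_\nu)}\Big\{L^v\varphi+\sum_\nu\big(|v_\nu|^2_\omega-2\operatorname{Re}\gamma_\nu(v_\nu)\big)\Big\},\tag{3.3}$$
where
$$L^vu=\sum_\nu\Big(D_\nu^2u-2\operatorname{Re}v_\nu(D_\nu u)+u_{k\bar l}\,v_\nu^k\bar v_\nu^l\Big).$$
In particular $\mathcal F_\varepsilon$ is concave.

From now on $v$ denotes the minimizer. Then $L=L^v$ is the linearization of $\mathcal F_\varepsilon$. It has no term of order zero, and its symbol at a real covector $\zeta$ is
$$\sum_\nu|\zeta(D_\nu)-\zeta(v_\nu)|^2\ge0.\tag{3.4}$$
Put $S=\sum_\nu|v_\nu|^2_\omega$. For a fixed smooth function $u$ we have $|Lu|\le C(1+S)$. Also $L(t(1-t))=-2$.

Let $\psi=(1-t)\varphi_0+t\varphi_1$. We estimate smooth paths in $\mathcal H$ with the given end points that solve
$$\mathcal F_\varepsilon(\varphi)=f,\qquad f=s\,\mathcal F_\varepsilon(\psi),\quad 0\le s\le1.\tag{3.5}$$
All derivatives of $f$ are bounded independently of $s$ and $\varepsilon$. In Steps 1–5 the constants $c,C>0$ are independent of both.

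**Step 1: a barrier.** Write $g_\psi$ for the Hermitian form of $\omega_\psi$. By (3.3),
$$L(\varphi-\psi)=f-\sum_\nu\Big(g_\psi(v_\nu,\bar v_\nu)+D_\nu^2\psi-2\operatorname{Re}(\partial D_\nu\psi+\gamma_\nu)(v_\nu)\Big)\le C-cS .$$
Hence, for large $C_1$, the function $B=\varphi-\psi+C_1t(1-t)$ satisfies $LB\le-c(1+S)$. It vanishes on the boundary, so $B\ge0$.

Next, $\sum_\nu D_\nu^2\varphi\ge f$. The maximum principle for $\sum_\nu D_\nu^2$ gives $\varphi\le\psi+Ct(1-t)$. Thus
$$0\le B\le Ct(1-t),\qquad LB\le-c(1+S).\tag{3.6}$$

**Step 2: the upper bound for $\omega_\varphi$.** This is a variant of the Aubin–Yau computation. Let $T=\operatorname{tr}_\omega\omega_\varphi=n+\Delta\varphi$, and let $\nabla$ be the Levi-Civita connection of $\omega$. Work at a point in normal coordinates for $\omega$ in which $g$ is diagonal. Fix $\nu$ and omit it from the notation.

The function $(\beta,g)\mapsto|\beta|^2_g$ has first derivative $2\operatorname{Re}\beta'(v)-g'(v,\bar v)$ and second derivative $2|\beta'-g'\bar v|^2_g$. Put
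$$E_{k\bar p}=\nabla_{\bar p}\beta_k-\bar v^l\,\nabla_{\bar p}g_{k\bar l}.$$
Discarding the analogous non-negative terms with $\nabla_p$, we obtain
$$\Delta|\beta|^2_\varphi\ge2\operatorname{Re}(\Delta\beta)(v)-(\Delta g)(v,\bar v)+\sum_{k,p}\frac{|E_{k\bar p}|^2}{g_{k\bar k}}.$$
Here $\Delta$ acts on tensors as $\frac12\sum_p(\nabla_p\nabla_{\bar p}+\nabla_{\bar p}\nabla_p)$.

The operator $D$ commutes with $\Delta$, and $\gamma$ is harmonic. The Weitzenböck formulas therefore give
$$\Delta\beta=\partial DT+O(|\beta|_\omega),\qquad\Delta g_{k\bar l}=T_{k\bar l}+O(T).$$
Moreover $|\beta|_\omega\le T|v|_\omega$. Since $\omega_\varphi$ is closed and $\gamma$ is holomorphic, $\sum_pE_{p\bar p}=DT-\bar v(T)$. By the Cauchy–Schwarz inequality,
$$\sum_{k,p}\frac{|E_{k\bar p}|^2}{g_{k\bar k}}\ge\frac{|DT-v(T)|^2}{T}.$$

Applying $\Delta$ to (3.5) and summing over $\nu$ now yields
$$LT\ge\Delta f-CTS+\frac1T\sum_\nu|D_\nu T-v_\nu(T)|^2 .$$
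By (3.4) and the chain rule, $L\log T\ge-C/T-CS$. For large $\Lambda$, it follows from (3.6) that $\log T-\Lambda B$ has no interior maximum at a point where $T\ge1$. Hence $T\le C$.

So $\varphi$ and $\Delta\varphi$ are bounded. Linear elliptic estimates on $M$ give
$$\omega_\varphi\le C\omega,\qquad\|\varphi_t\|_{C^1(M)}+\|\varphi_t\|_{W^{2,2}(M)}\le C.\tag{3.7}$$

**Step 3: the boundary estimate.** Take a holomorphic chart $\{|y|\le1\}$ on $N$, of uniform size and centered at an arbitrary point. Let $e$ be one of the $Z_a$ or a real coordinate vector field of this chart.

The operator $\mathcal F_\varepsilon$ commutes with $U$, so $L(Z_a\varphi)=Z_af$. A coordinate field commutes with $\partial$, $\bar\partial$ and all $D_\nu$. Differentiating (3.5) along it produces, besides $L(e\varphi)$ and $ef$, only derivatives of $\omega$ and $\gamma_\nu$ evaluated on $v_\nu$. In both cases
$$|L(e(\varphi-\psi))|\le C(1+S).$$

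Consider the two functions
$$\Lambda B+\Lambda'|y|^2\pm e(\varphi-\psi)\qquad\text{on }[0,1]\times\{|y|\le1\}\times F .$$
By (3.7) they are non-negative on the boundary if $\Lambda'$ is large. By (3.6) they are strict supersolutions of $L$ if $\Lambda$ is then taken large. So they are non-negative everywhere.

At $y=0$ this gives $|e(\varphi-\psi)|\le Ct(1-t)$. Hence $|\partial\dot\varphi|_\omega\le C$ at $t=0,1$. The equation then gives $|\ddot\varphi|\le C$ at $t=0,1$.

**Step 4: second derivatives along symmetries.** The concave operator $\mathcal F_\varepsilon$ commutes with $U$ and with translations in $t$. Differentiating (3.5) twice along these symmetries gives
$$L\ddot\varphi\ge\ddot f,\qquad L(Z_a^2\varphi)\ge Z_a^2f .$$
The maximum principle, with the barrier $t(1-t)$, yields $\ddot\varphi\le C$ and $Z_a^2\varphi\le C$. Inserting these bounds in (3.5), we find
$$|\ddot\varphi|\le C,\qquad\sum_\nu|\beta_\nu|^2_\varphi\le C.\tag{3.8}$$
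Together with (3.7), this also bounds $|\partial\dot\varphi|_\omega$.

**Step 5: positivity and ellipticity.** Let $V$ be a $(1,0)$-vector. By (3.2) and (3.7), $|\bar VH|^2\le Cg(V,\bar V)$. By (3.8),
$$\sum_a|V(Z_a\varphi)|^2+\sum_b|\alpha_b(V)|^2\le C\varepsilon^{-1}g(V,\bar V).$$
The second identity in (3.2) gives $VH^Z=\overline{\bar VH^Z}-iV(Z\varphi)$. So $|VH|^2\le C\varepsilon^{-1}g(V,\bar V)$ as well. Lemma 3.2, applied to $W=V+\bar V$, shows that $\omega_\varphi\ge c\varepsilon\omega$. With (3.8) we get $S\le C/\varepsilon$.

Now let $\zeta$ be a real covector on $[0,1]\times M$, with spatial part $\zeta_M$. Define $V$ by $g_{k\bar l}\bar V^l=\zeta_k$, and put $W=iV-i\bar V$. Then $\zeta(v_\nu)=\overline{\beta_\nu(V)}$. By (3.2),
$$\zeta(Z)=i\bar VH^Z-iV\overline{H^Z},\qquad\bar V(Z\varphi)=i\bar VH^Z-i\bar V\overline{H^Z}.$$
The difference of these two expressions is $-\overline{dH^Z(W)}$. Let $v_0$ be the vector belonging to $D_\nu=\partial_t$. The symbol (3.4) equals
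$$|\zeta(\partial_t)-\zeta(v_0)|^2+\varepsilon\Big(|dH(W)|^2+\sum_b|\alpha_b(W)|^2\Big).$$
By Lemma 3.2 and (3.7), the second term is at least $c\varepsilon|\zeta_M|^2$. Since $|v_0|^2_\omega\le C/\varepsilon$, the operator $L$ is uniformly elliptic, with constants that depend on $\varepsilon$ but not on $s$.

**Step 6: existence.** Fix $\varepsilon$. We use the Evans–Krylov estimate up to the boundary [Kr, Sa] in the following form. Suppose a smooth function solves $\inf_v(L^vu+f^v)=0$ on a ball, or on a half-ball with smooth Dirichlet data on the flat part. Suppose the $L^v$ are uniformly elliptic, and their coefficients and the $f^v$ are uniformly bounded in $C^2$. Then for some $\delta>0$ the $C^{2,\delta}$ norm of $u$ on the concentric domain of half the radius is bounded in terms of these data and $\sup|u|$.

To apply this near a given point, restrict the minimum in (3.3) to a bounded set of tuples $v$, constant in coordinates, for which the symbol of $L^v$ at that point is at least half the lower bound from Step 5. On a neighborhood whose size is independent of $s$, these operators are uniformly elliptic and include the actual minimizers. We obtain a $C^{2,\delta}$ bound for $\varphi$. Schauder theory then bounds all derivatives.

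Thus the set of $s$ for which (3.5) is solvable is closed. It is open by the implicit function theorem, because $L$ is elliptic and has no term of order zero. It contains $s=1$, where $\psi$ is a solution. Hence it contains $s=0$.

**Step 7: convergence.** Let $\varphi=\varphi^\varepsilon$. By (3.1) and Step 4,
$$\ddot\varphi-|\partial\dot\varphi|^2_\varphi\ge-C_2\varepsilon .$$
So $\varphi-C_2\varepsilon t(1-t)$ is $\omega$-plurisubharmonic on the product of the strip and $M$. On each slice its Monge–Ampère measure is a constant multiple of $(\ddot\varphi-|\partial\dot\varphi|^2_\varphi+2C_2\varepsilon)\,\omega_\varphi^n$.

By (3.7), $|\beta|^2_\varphi\,\omega_\varphi^n\le C|\beta|^2_\omega\,\omega^n$ for every $(1,0)$-form $\beta$. By (3.1), the mass on each slice is therefore at most
$$C\varepsilon\big(1+\|\varphi_t\|^2_{W^{2,2}}\big)\le C\varepsilon .$$
The functions $\varphi^\varepsilon$ and $\dot\varphi^\varepsilon$ are uniformly bounded and uniformly Lipschitz. The Monge–Ampère operator is continuous under uniform convergence [BT], so every subsequential limit is the weak geodesic. This proves the last assertion. ∎

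## 4 The Kempf–Ness theorem

### 4.1 Global convexity

A Kähler model is *function-valued* if
$$d\Psi_\varphi(u)=\int_Mu\,J(\varphi)\,\omega_\varphi^n$$
for a smooth map $J:\mathcal H\to C^\infty(M)$. We then write $\|J(\varphi)\|$ for the norm in $L^2(\omega_\varphi^n)$.

**Theorem 4.1.** *Let $M=N\times F$ be as in Section 3, with any Kähler class. Let $\Psi$ be the Kempf–Ness function of any Kähler model.*

1. *For $\varphi_0,\varphi_1\in\mathcal H$ there is a constant $C$ such that, for all $\varepsilon$ and $t$,*
$$\Psi(\varphi_t^\varepsilon)\le(1-t)\Psi(\varphi_0)+t\Psi(\varphi_1)+C\varepsilon\,t(1-t).$$
2. *The zeros are exactly the global minima of $\Psi$. In particular, if a zero exists, then every smooth geodesic ray has non-negative slope, wherever it starts.*

*If the model is function-valued, then the following also hold.*

3. *If $\dot\varphi_0$ is the initial velocity of the weak geodesic from $\varphi_0$ to $\varphi_1$, then*
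$$\Psi(\varphi_1)-\Psi(\varphi_0)\ge\int_M\dot\varphi_0\,J(\varphi_0)\,\omega_{\varphi_0}^n\ge-\|J(\varphi_0)\|\,d(\varphi_0,\varphi_1).$$
4. *Every smooth geodesic ray $\ell$ of unit speed satisfies the moment–weight inequality*
$$\inf_{\varphi\in\mathcal H}\|J(\varphi)\|\ge-\lim_{t\to\infty}\frac{\Psi(\ell_t)}{t}.$$
5. *$\Psi$ extends to a convex lower semicontinuous function $\overline{\mathcal H}\to(-\infty,\infty]$.*

Part 2 says that an orbit containing a zero is semistable in the sense of [DFR, §2.5].

*Proof.* Write $\varphi=\varphi^\varepsilon$, and define $\Phi(t,\kappa)=\Psi(\varphi_t\circ\kappa)$ on $[0,1]\times U$. Let $\Delta_U$ be the bi-invariant Laplacian.

The path $\tau\mapsto\varphi_t\circ\exp(\tau Z_a)\circ\kappa$ has first and second derivatives $(Z_a\varphi_t)\circ\kappa$ and $(Z_a^2\varphi_t)\circ\kappa$ at $\tau=0$. Apply (2.1) to these paths and to $t\mapsto\varphi_t\circ\kappa$. Since $Q\ge0$, $\mathcal F_\varepsilon(\varphi)=0$ and $\kappa^*\alpha_b=\alpha_b$, we get
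$$(\partial_t^2+\varepsilon\Delta_U)\Phi\ge\varepsilon\sum_bd\Psi_{\varphi_t\circ\kappa}\big(|\alpha_b|^2_{\varphi_t\circ\kappa}\big)\ge-\varepsilon\sum_b\Sigma(\alpha_b).$$
The last inequality is Proposition 2.4.

The smooth function $\Phi_0=(1-t)\Psi(\varphi_0\circ\kappa)+t\Psi(\varphi_1\circ\kappa)$ does not depend on $\varepsilon$ and is affine in $t$. Hence there is a constant $C$, independent of $\varepsilon$, for which
$$\Phi-\Phi_0-C\varepsilon\,t(1-t)$$
is a strict subsolution of $\partial_t^2+\varepsilon\Delta_U$. It vanishes on the boundary of the compact manifold $[0,1]\times U$, so it is non-positive. Evaluating at the identity of $U$ gives part 1.

Differentiating part 1 at $t=0$ gives
$$d\Psi_{\varphi_0}(\dot\varphi_0^\varepsilon)\le\Psi(\varphi_1)-\Psi(\varphi_0)+C\varepsilon .$$
If $\varphi_0$ is a zero, the left-hand side vanishes, and part 2 follows as $\varepsilon\to0$. For a function-valued model, the uniform convergence of $\dot\varphi_0^\varepsilon$ gives part 3.

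Part 4 follows from part 3 and the bound $d(\varphi,\ell_t)\le d(\varphi,\ell_0)+t$.

For part 5, let $\bar\Psi(\varphi)$ be the lower limit of $\Psi(\varphi')$ as $\varphi'\in\mathcal H$ tends to $\varphi\in\overline{\mathcal H}$. By part 3, $\bar\Psi>-\infty$ and $\bar\Psi=\Psi$ on $\mathcal H$. By part 1, $\bar\Psi$ satisfies the convexity inequality on geodesics with end points in $\mathcal H$. For general end points, approximate them by sequences realizing the lower limits. Geodesics in a CAT(0) space depend continuously on their end points, so the inequality passes to the limit. ∎

**Remark 4.2 (Flag manifolds).** If $N$ is a point, the proof uses only $Q\ge0$. On a flag manifold, Theorem 4.1 therefore holds for every smooth function on $\mathcal K$ whose Hessian for the Mabuchi connection is non-negative.

### 4.2 Uniqueness

Let $\varphi$ be a zero of a function-valued model. Its *Calabi operator* $\mathcal C$ is the derivative of $J$ at $\varphi$. By (2.1),
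$$\int_M(\mathcal Cu)\,v\,\omega_\varphi^n=Q_\varphi(u,v).$$
We call the zero *elliptic* if every continuous function orthogonal to the range of $\mathcal C$ is smooth. This holds when $\mathcal C$ is an elliptic differential or pseudodifferential operator, of any order.

**Theorem 4.3.** *Let $M=N\times F$ be as in Section 3. Consider a function-valued Kähler model all of whose zeros are elliptic. Suppose there is a connected Lie subgroup $A\subset\operatorname{Aut}(M,j)$ such that*
$$\ker\Omega_\iota=\{V\circ\iota:V\in\operatorname{Lie}A\}\qquad\text{for all }\iota\in\mathcal P .$$
*Then the Kähler forms of any two zeros differ by an element of $A$.*

The assumption on the kernel says that $A$ integrates the stabilizer of the complex orbit, as in the uniqueness statement of [DFR, §2.4].

*Proof.* Let $\varphi_0,\varphi_1$ be zeros, and let $w$ be the initial velocity of the weak geodesic between them. We first claim that $w$ is smooth and $X_w\in\operatorname{Lie}A$.

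Fix $u\in C^\infty(M)$. Let $w_s$ be the initial velocity of the weak geodesic from $\varphi_0+su$ to $\varphi_1$. These geodesics converge uniformly as $s\to0$, and their second derivatives in $t$ are uniformly bounded by Theorem 3.1. So $w_s\to w$ uniformly. Since $\varphi_1$ is a minimum, Theorem 4.1 gives
$$0\ge\Psi(\varphi_1)-\Psi(\varphi_0+su)\ge\int_Mw_s\,J(\varphi_0+su)\,\omega_{\varphi_0+su}^n .$$
Divide by $s>0$ and let $s\to0$. This gives $\int_Mw\,\mathcal Cu\,\omega_{\varphi_0}^n\le0$. Replacing $u$ by $-u$ shows that the integral vanishes.

Hence $w$ is smooth, and $Q_{\varphi_0}(w,w)=0$. As $\Omega$ is semipositive, $X_w\circ\iota$ lies in its kernel. This proves the claim.

The generators of $A$ lie in the kernel of $\Omega$, so $A$ preserves $\mu$ and maps zeros to zeros. The kernel is invariant under $j$, so $\operatorname{Lie}A$ is complex. Let $\mathfrak s\subset\operatorname{Lie}A$ consist of the fields that are Hamiltonian for $\omega_{\varphi_0}$. These are Killing fields, so $\mathfrak s$ is a Lie algebra of compact type. Let $R\subset A$ be the connected subgroup with Lie algebra $\mathfrak s+j\mathfrak s$. Let $\mathcal O\subset\mathcal H$ be the set of potentials of the forms in $R\cdot\omega_{\varphi_0}$.

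By the Cartan decomposition, $R\cdot\omega_{\varphi_0}=\exp(j\mathfrak s)\cdot\omega_{\varphi_0}$. Each field in $j\mathfrak s$ generates a smooth geodesic [Ma]. Thus $\mathcal O$ is the union of the smooth geodesics from $\varphi_0$ whose initial velocity lies in the finite-dimensional space of Hamiltonians of $\mathfrak s$. It follows that $d(\cdot,\varphi_1)$ attains its minimum on $\mathcal O$, at a zero $\varphi'$ with $\omega_{\varphi'}=\rho_*\omega_{\varphi_0}$ and $\rho\in R$.

Let $w'$ be the initial velocity of the weak geodesic from $\varphi'$ to $\varphi_1$. By the claim, $w'$ is smooth and its Hamiltonian field lies in $\rho_*\mathfrak s$. Hence the smooth geodesic $\gamma_s$ from $\varphi'$ with velocity $w'$ stays in $\mathcal O$. It differs from the weak geodesic by $O(s^2)$ in the uniform norm. Therefore
$$d(\gamma_s,\varphi_1)\le(1-s)\,d(\varphi',\varphi_1)+O(s^2).$$
Minimality forces $\varphi'=\varphi_1$. ∎

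## 5 Involutions

Let $M$ now be any compact Kähler manifold with a holomorphic isometric involution $\sigma$. Assume that $\sigma$ has an isolated fixed point $x_0$ and that $H^1(M,\mathbb R)^\sigma=0$. Examples are $z\mapsto-z$ on a complex torus and on $\mathbb P^1$.

Let $\mathcal P^\sigma$ be the identity component of the set of elements of $\mathcal P$ that commute with $\sigma$. It is a flat Cartan bundle over the convex set $\mathcal K^\sigma$ of all invariant Kähler forms in the class. Its tangent vectors are $V=X_u+jX_v$ with $u$ and $v$ invariant, so it is modeled on the complexification of the Lie algebra of its structure group. Kähler models on $\mathcal P^\sigma$ are defined as before.

Choose coordinates $z$ centered at $x_0$ in which $\sigma(z)=-z$, and an even local potential of $\omega$. Adding $\varphi$ to it gives a local potential $\phi$ of $\omega_\varphi$. We attach to $\varphi$ the closed disc
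$$D(\varphi)=\{w\in\mathbb C:|w-\phi_{11}(0)|\le\phi_{1\bar1}(0)\}.$$

**Theorem 5.1.** *Let $\varphi_1,\dots,\varphi_m$ be invariant Kähler potentials whose discs are pairwise disjoint. Such potentials exist for every $m$. Let $c_1,\dots,c_m\in\mathbb R$. Then there is a Kähler model on $\mathcal P^\sigma$, with $\Omega$ positive definite, such that each $\varphi_k$ is a zero and $\Psi(\varphi_k)=c_k$.*

*Near $\varphi_k$ the model is function-valued, and its Calabi operator at $\varphi_k$ is minus the Laplacian of $\omega_{\varphi_k}$.*

Thus $\mathcal P^\sigma$ is itself a Kähler Hamiltonian space. It is a single complex orbit with trivial stabilizer, and it has $m$ inequivalent non-degenerate zeros, which need not be global minima. The construction is inspired by the obstruction to smooth geodesics that Lempert and Vivas [LV] found in the second derivatives at a fixed point.

*Proof.* Any smooth function $\Psi$ on $\mathcal K^\sigma$ defines
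$$\Omega_\Psi=-d(d\Psi\circ j),\qquad\mu^\xi=d\Psi(j\xi^{\mathcal P})$$
on $\mathcal P^\sigma$. These satisfy all conditions of Definition 2.1 except possibly positivity, and their Kempf–Ness function is $\Psi$. So we must construct a strictly plurisubharmonic $\Psi$ with the given critical points.

**Step 1: functions with one zero.** Define $\Psi_k$ by $\Psi_k(\varphi_k)=0$ and
$$d\Psi_k(u)=\int_Mu\,(\omega_{\varphi_k}^n-\omega_\varphi^n).$$
Its second derivative along an affine line is $\int_M|\partial u|^2_\varphi\,\omega_\varphi^n$, so $\Psi_k\ge0$. Its Calabi operator at $\varphi_k$ is minus the Laplacian.

Formula (2.1) and the vanishing of $\Sigma$ on Hamiltonian fields do not use positivity. They give
$$\Omega_{\Psi_k}(X_u,jX_u)=2\int_M|X_u|^2\,\omega_{\varphi_k}^n,\qquad\Omega_{\Psi_k}(X_u,X_v)=2\int_M\omega_\varphi(X_u,X_v)\,\omega_{\varphi_k}^n .$$
Hence $\Omega_{\Psi_k}(V,jV)=2\int_M|V|^2\,\omega_{\varphi_k}^n$, where the norm is that of $\omega_\varphi$. So $\Psi_k$ is strictly plurisubharmonic.

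**Step 2: a holomorphic jet map.** Following Semmes [Se] and Donaldson, put $p_k=\partial\phi/\partial z^k$. Consider the map $(z,p)\circ\iota$ near $x_0$, noting that $\iota(x_0)=x_0$.

For $V=X_u+jX_v$ put $h=u+iv$, so that $\phi_{k\bar l}V^k=ih_{\bar l}$. Along $V$, the variation of $z^k\circ\iota$ is $V^k\circ\iota$. That of $p_k\circ\iota$ is the composition with $\iota$ of
$$2v_k+\phi_{kl}V^l+\phi_{k\bar l}\bar V^l=\phi_{kl}V^l-ih_k .$$
Replacing $V$ by $jV$ multiplies $h$ by $i$, so both variations are complex linear in $V$. Therefore the differential of $(z,p)\circ\iota$ at $x_0$ is a holomorphic function of $\iota$.

This differential is a pair of real linear maps $e,f:T_{x_0}M\to\mathbb C^n$, with $e$ invertible and
$$f_k=\phi_{kl}(0)\,e^l+\phi_{k\bar l}(0)\,\bar e^l.\tag{5.1}$$
It lies in the finite-dimensional complex manifold defined by $\sum_kf_k\wedge e^k=i\omega_{x_0}$. Conversely, any point of that manifold with $e$ invertible has the form (5.1), for a unique symmetric matrix and a unique Hermitian matrix. Let $\mathcal S$ be the open set where the Hermitian matrix is positive. We have obtained a holomorphic map $\mathcal P^\sigma\to\mathcal S$, and the disc $D$ is a smooth function on $\mathcal S$.

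**Step 3: plurisubharmonic functions of the disc.** For a polynomial $q$, we claim that $\max_D|q|$ is plurisubharmonic on $\mathcal S$.

Let $\lambda\subset T_{x_0}M$ be a real Lagrangian plane. Then $e(\lambda)$ is Lagrangian for the Hermitian form $(\phi_{k\bar l}(0))$, and hence totally real. So $f=w^\lambda e$ on $\lambda$ for a unique complex matrix $w^\lambda$, which is a holomorphic function on $\mathcal S$.

Let $\tau$ be the complex conjugation fixing $e(\lambda)$, and let $\mathbf e_1$ be the first coordinate vector. By (5.1),
$$w^\lambda_{11}=\phi_{11}(0)+\langle\mathbf e_1,\tau\mathbf e_1\rangle,$$
where the bracket is the Hermitian form above. Since $\tau$ is an isometry, $w_{11}^\lambda\in D$. Taking $e(\lambda)$ to contain $e^{i\vartheta}\mathbf e_1$ gives every point of $\partial D$. Hence
$$\max_D|q|=\max_\lambda|q(w_{11}^\lambda)|,$$
which proves the claim.

Let $\varrho$ be a smooth probability measure on the complex affine group of $\mathbb C$, supported near the identity. Put
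$$\Gamma=\int\max_D|q\circ\gamma|\;d\varrho(\gamma).$$
This function is plurisubharmonic on $\mathcal S$. It is a smooth function of $D$, because the affine group acts transitively on discs. So $\Gamma$ is a smooth function on $\mathcal K^\sigma$ that is plurisubharmonic on $\mathcal P^\sigma$.

**Step 4: a disconnected sublevel set.** By Runge's theorem there is a polynomial $r$ that is as close as we wish to the constant $k$ on $D(\varphi_k)$, for each $k$. Put
$$q=2\cdot4^m\prod_{k=1}^m(r-k).$$
Choose $r$ so that $|r-k|<\frac14$ and $|q|<\frac18$ on $D(\varphi_k)$.

If the support of $\varrho$ is small, then $\Gamma(\varphi_k)<\frac18$. Since $\{|q|\le1\}$ is compact, we can also arrange that $\Gamma(\varphi)<1$ implies $|q(\phi_{11}(0))|<2$. In that case $r(\phi_{11}(0))$ lies within $\frac14$ of exactly one of $1,\dots,m$. Thus $\{\Gamma<1\}$ is a disjoint union of open sets $O_1,\dots,O_m$ with $\varphi_k\in O_k$.

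**Step 5: gluing.** Put
$$\Theta=\sum_l\Psi_l+\Lambda\big(\Gamma-\tfrac14\big).$$
This function is strictly plurisubharmonic. For large $\Lambda$ and all $k$,
$$\Theta>\Psi_k+c_k+1\ \text{ on }\{\Gamma>\tfrac12\},\qquad\Theta(\varphi_k)<c_k-1 .$$
Let $\widetilde\max$ be a regularized maximum. It is smooth and convex, its partial derivatives are non-negative with sum $1$, and it equals the maximum when its arguments differ by at least $1$. Define
$$\Psi=\widetilde\max(\Theta,\Psi_k+c_k)\ \text{ on }O_k,\qquad\Psi=\Theta\ \text{ on }\{\Gamma>\tfrac12\}.$$
The definitions agree on the overlaps. The function $\Psi$ is smooth and strictly plurisubharmonic, and it equals $\Psi_k+c_k$ near $\varphi_k$.

**Step 6: potentials with disjoint discs.** Let $\chi$ be a smooth function equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $b\in\mathbb C$ and large $R$, put
$$\varphi=\chi(R^{-1}\log|z|)\,\operatorname{Re}\big(b\,(z^1)^2\big).$$
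Then $i\partial\bar\partial\varphi=O(|b|/R)$, so $\varphi$ is an invariant Kähler potential. Its disc is $D(0)+b$. Taking $m$ widely separated values of $b$ completes the proof. ∎

**Remark 5.2 (The role of the full group).** On a complex torus and on $\mathbb P^1$, Theorems 4.1 and 5.1 both apply. Away from the zeros $\varphi_k$, the momentum map of Theorem 5.1 may contain a distribution supported at $x_0$. Such momentum maps are allowed in [DFR], and also in parts 1 and 2 of Theorem 4.1. Hence, if the $c_k$ are not all equal, this model is not the restriction of any Kähler model on $\mathcal P$.

The proof of Theorem 4.1 cannot be made $\sigma$-invariant. It uses symplectic vector fields that span every tangent space, whereas all invariant vector fields vanish at $x_0$.
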